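# Church's Problem for ωB- and ωS-Regular Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study games on finite arenas whose winning condition is given by a nondeterministic automaton with counters that must stay bounded, where the bound may depend on the play. These are the ωB-regular conditions of Bojańczyk and Colcombet, and their complements are the ωS-regular ones. Although such automata cannot be determinised, the Büchi–Landweber theorem extends to them. The winner can be decided in doubly exponential time, and the player who wants boundedness needs only finite memory. Her opponent may need infinite memory, and his strategy is built from an ordinal countdown that becomes more generous as the play proceeds. As an application, satisfiability and synthesis for LTL with discounting are decidable for both strict and non-strict thresholds, and exact values are computable.

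## 1. Introduction

Many requirements on reactive systems concern quantities. We may want waiting times to stay bounded, or a resource to be renewed before too much of it is used, or an event to count for less when it comes late. Several extensions of the ω-regular languages express such properties. A basic one is due to Bojańczyk and Colcombet [4], who equip nondeterministic automata with counters. In an *ωB-automaton* the counters must remain bounded, and in an *ωS-automaton* their values at resets must tend to infinity. Emptiness is decidable for both models, and each recognises the complements of the languages of the other.

Much less is known about games. For ω-regular conditions, Büchi and Landweber [5] solved Church's synthesis problem: the winner of a game on a finite arena is computable and needs only finite memory. Existing extensions to boundedness are of two kinds.

In the first kind, the quantities are computed deterministically from the play. This covers finitary parity and Streett games [7], games with counters attached to the arena [6], and conditions in weak MSO with the unbounding quantifier, solved by Bojańczyk [2]. All these conditions are Boolean combinations of $\Sigma^0_2$ sets. An ωB-regular language can be $\Sigma^0_3$-complete [12], so it cannot in general be brought into this form.

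In the second kind, a bound is fixed before the part of the play that it constrains. This is the case for regular cost functions [9], for Prompt-LTL [13], and for games in which bounds are announced [8]. With an ωB-regular condition, both the run and its bound are chosen after the whole infinite play is known. To our knowledge, the decidability of such games has remained open.

In this paper we show that they are decidable. Part of our argument resembles the determinacy proof of Fischer, Grädel and Kaiser [11] for quantitative parity games, the model checking games of the quantitative μ-calculus. They assemble one strategy from strategies for approximating games by means of two devices. The precision is sharpened as the play goes on, and an ordinal serves as a countdown, being replaced at limits by a sufficiently close smaller ordinal. We use similar devices to follow the runs of an automaton without knowing their bound.

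The shape of our auxiliary game comes from Bojańczyk's proof of limitedness over finite words [3]. There, a player announces sets of transitions, runs are compared by counters with carries, and finite memory yields a bound. Discarding a computation when an older one reaches the same state goes back to McNaughton [14]. Two things are new here. One countdown serves all bounds at once, and every sufficiently late segment of a bounded run can be replaced by a constant number of announced paths. The latter takes care of the acceptance condition at infinity.

The theorem also settles questions about LTL with discounting, introduced by Almagor, Boker and Kupferman [1]. They decide whether some word has a value strictly above a given threshold. The non-strict question, the computation of exact values, and exact synthesis were left open, and we know only of approximate solutions such as [15]. We solve all three.

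## 2. Automata with Bounded Counters

We use automata whose counters are arranged in a hierarchy.

**Definition 2.1.** An *ωB-automaton* is a tuple $\mathcal A=(Q,\Sigma,q_I,k,\Delta)$ with a finite set of states $Q$, a finite alphabet $\Sigma$, an initial state $q_I$, a number $k\ge1$ of counters, and transitions
$$\Delta\subseteq Q\times\Sigma\times\{\mathsf e,\mathsf i_1,\mathsf r_1,\dots,\mathsf i_k,\mathsf r_k\}\times Q .$$
The action $\mathsf e$ changes nothing. The action $\mathsf r_j$ resets the counters $1,\dots,j$ to zero. The action $\mathsf i_j$ increments counter $j$ and resets the counters $1,\dots,j-1$.

A *run* starts in $q_I$ with all counters zero. It is *$m$-bounded* if no counter ever exceeds $m$. It is *accepting* if it performs $\mathsf r_k$ infinitely often and is $m$-bounded for some $m$. The words with an accepting run form the *ωB-regular* language $L(\mathcal A)$.

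By [4], automata with independent counters can be effectively translated into this hierarchical form. Moreover, a language is ωS-regular if and only if its complement is ωB-regular, again effectively. We therefore work with ωB-automata only.

**Example 2.2.** Let $L$ consist of the words over $\{a,b\}$ with finitely many $b$, together with the words $a^{n_0}ba^{n_1}b\cdots$ for which $\liminf n_i<\infty$. For the second part, an automaton guesses infinitely many blocks and measures their lengths. The language is $\Sigma^0_3$-complete, and it contains every ultimately periodic word.

For a word $w=w_0w_1\cdots$, *step $t$* reads $w_t$ and leads from *time $t$* to time $t+1$. A *path from $(s,p)$ to $(t,q)$* is a sequence of consecutive transitions that reads $w_s\cdots w_{t-1}$ and leads from $p$ to $q$. The state of a run $\rho$ at time $t$ is written $\rho_t$.

## 3. Games with ωB-Regular Conditions

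**Definition 3.1.** An *arena* $\mathcal G=(V,v_0,Y_0,Y_1,f)$ consists of a finite set of vertices $V$, an initial vertex $v_0$, finite non-empty sets of moves $Y_0,Y_1$, and a function $f:V\times Y_0\times Y_1\to V\times\Sigma$.

**How to play.** In each round the players choose $y_0\in Y_0$ and $y_1\in Y_1$, one after the other. The order is fixed in advance, and either order is allowed. The function $f$ then gives the next vertex and emits a letter. A play thus produces a word $w\in\Sigma^\omega$.

**Goals.** In the game $(\mathcal G,L)$, Player 0 wins if $w\in L$, and Player 1 wins otherwise.

**Strategies.** A strategy chooses moves depending on the history. It has *finite memory* if it is computed by a finite automaton reading the history.

Turn-based games on finite graphs are a special case. Church's problem is the case of one vertex with $\Sigma=Y_0\times Y_1$.

**Theorem 3.2.** *For every arena $\mathcal G$ and ωB-automaton $\mathcal A$, the game $(\mathcal G,L(\mathcal A))$ is determined, and the winner can be decided in doubly exponential time. Moreover:*

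1. *If Player 0 wins, one can construct a finite-memory winning strategy and a number $M$ with the following property. Every play consistent with the strategy has an accepting run whose counters are eventually at most $M$.*
2. *If Player 1 wins, one can construct a computable winning strategy for him.*

Exchanging the players gives decidability for ωS-regular conditions. The asymmetry between the players is necessary. If Player 1 chooses all letters in Example 2.2, he wins by producing longer and longer blocks, but he loses with every finite-memory strategy.

### 3.1 Certificate Games

We reduce the game to an ω-regular one in which Player 0 also vouches for certain paths of $\mathcal A$. Put
$$N=3^{|Q|^2},\qquad K=3N+2,\qquad C=\{1,\dots,N+1\}\times Q .$$
The elements of $C$ are called *names*.

**Definition 3.3.** The *certificate game* $\mathcal G^+$ is played as follows.

**Moves.** The players move as in $\mathcal G$. At the end of round $t$, Player 0 announces a set $Z_t\subseteq C\times\Delta\times C$, all of whose transitions read the letter $w_t$.

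**Pieces.** A finite or infinite path $\delta_s\delta_{s+1}\cdots$, starting at any time $s$, is *certified* if there are names $c_s,c_{s+1},\dots$ with $(c_u,\delta_u,c_{u+1})\in Z_u$ for each of its steps $u$. A *piece* is a finite certified path or a single transition.

**Goals.** Player 0 wins if both of the following hold.

- **(W1)** On every infinite certified path, each counter that is incremented infinitely often is also reset infinitely often.
- **(W2)** There are a run on $w$ and steps $u_0<u_1<\cdots$ at which it performs $\mathsf r_k$, such that for every $i$ the part of the run from time $u_i+1$ to time $u_{i+1}$ is a concatenation of at most $K$ pieces.

Note that every infix of a certified path is certified.

**Lemma 3.4.** *The game $\mathcal G^+$ is determined with finite-memory strategies. The winner and a winning strategy can be computed in doubly exponential time.*

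*Proof.* A Büchi automaton with $O(k|C||Q|)$ states recognises the failure of (W1). It guesses a counter and a certified path on which this counter is incremented infinitely often and never reset. A Büchi automaton with $O(K|C||Q|)$ states recognises (W2). It guesses the run, the steps $u_i$, the pieces and their names. So the winning condition is ω-regular, and [5] applies.

Both automata have exponentially many states. They are equivalent to deterministic parity automata with doubly exponentially many states and exponentially many priorities [16]. Their product with the arena is a Streett game with a doubly exponential number $n$ of positions and an exponential number $r$ of pairs. It can be solved in time $(nr)^{O(r)}$ [10]. ∎

It remains to show that $\mathcal G^+$ and $(\mathcal G,L(\mathcal A))$ have the same winner. We consider the two players in turn.

### 3.2 The Strategy of Player 0

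Player 0 keeps her strategy from $\mathcal G^+$ and does not announce the sets $Z_t$. Finite memory turns the qualitative condition (W1) into a bound.

**Proposition 3.5.** *If Player 0 wins $\mathcal G^+$, then the conclusion of Theorem 3.2(1) holds.*

*Proof.* Fix a winning strategy with $\ell$ memory states, and let $B=\ell\,|V|\,|C|\,|Q|$. We claim that in every play consistent with it, a certified path that does not reset counter $j$ increments it at most $B$ times.

Suppose there are $B+1$ such increments. Among the times just before them, two times $t<t'$ agree on the memory state, the vertex, the name and the state of the path. Let Player 1 repeat his moves from the rounds $t,\dots,t'-1$ forever. Then the moves and announcements of Player 0 repeat as well. The resulting play contains an infinite certified path that increments counter $j$ infinitely often and never resets it. This contradicts (W1).

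Now take the run given by (W2). All its counters are reset at each step $u_i$. Between two such steps there are at most $K$ pieces, and each piece adds at most $B$ to any counter. Hence all counters are at most $M=KB$ from time $u_0+1$ on, and the run is accepting. ∎

### 3.3 Counting Down with Ordinals

Player 1 has a harder task. His strategy for $\mathcal G^+$ expects the sets $Z_t$, so he has to produce them himself. They must satisfy (W2) whenever the word has a bounded accepting run, whatever its bound may be. To this end he gives every path an ordinal that measures its remaining allowance.

**Definition 3.6.** A *score* is an ordinal
$$\alpha=\omega^k b_{k+1}+\omega^{k-1}b_k+\dots+\omega b_2+b_1,\qquad b_{k+1}\in\{0,1\},\quad b_1,\dots,b_k\in\mathbb N,$$
or the symbol $\bot$, which lies below all ordinals. We call $b_{k+1}$ the *top digit* and $b_1,\dots,b_k$ the *lower digits*.

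At step $t$, an action $x$ turns $\alpha$ into a score $x^t(\alpha)$. Every action preserves $\bot$, and on ordinals the actions work as follows.

- $\mathsf e$ changes nothing.
- $\mathsf r_j$ sets $b_1,\dots,b_j$ to $t+1$.
- $\mathsf i_j$ takes the least $l\ge j$ with $b_l>0$, decrements $b_l$, and sets $b_1,\dots,b_{l-1}$ to $t+1$. If there is no such $l$, the result is $\bot$.

Thus $\mathsf i_1$ replaces a successor ordinal by its predecessor, and a limit ordinal by a smaller ordinal that approaches it as $t$ grows. This resembles the countdown of [11], with time as the measure of precision.

**Lemma 3.7.**

1. *The map $x^t$ is monotone on scores whose lower digits are at most $t$.*
2. *If the score along an infinite path never becomes $\bot$, then each counter incremented infinitely often on the path is reset infinitely often.*
3. *Let $\rho$ be an $m$-bounded run, and update a score along $\rho$ from some time $s\ge m$ on. If all lower digits are initially at least $m$, the top digit never changes. If the top digit is initially $1$, the score never becomes $\bot$.*

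*Proof.* (1) Scores are ordered lexicographically by their digits. The action $\mathsf r_j$ keeps $(b_{k+1},\dots,b_{j+1})$ and sets the remaining digits to a constant. The action $\mathsf i_j$ subtracts one from $(b_{k+1},\dots,b_j)$, read as a numeral in base $t+2$, and sets the remaining digits to a constant. It gives $\bot$ if this numeral is zero. Both operations are monotone.

(2) An action that does not reset counter $j$ cannot increase $(b_{k+1},\dots,b_j)$ lexicographically, and $\mathsf i_j$ strictly decreases it. The lexicographic order is well-founded.

(3) For the first claim, let $n_j$ be the current value of counter $j$ in $\rho$. We show that $b_j\ge m-n_j$ holds for all $j\le k$ at all times. It holds initially. When counter $j$ is reset at a step $t\ge s$, the digit $b_j$ becomes $t+1\ge m$. When counter $j$ is incremented, we have $n_j<m$ and so $b_j>0$. Hence $b_j$ itself is decremented, and no higher digit changes.

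For the second claim, no action gives $\bot$ while the top digit is $1$. If the top digit drops to $0$ at step $t$, all lower digits become $t+1\ge m$. From then on the first claim applies. ∎

### 3.4 The Strategy of Player 1

Fix a word $w$. For a time $a$, let $\iota_a$ be the score with top digit $1$ and all lower digits equal to $a$. For $t\ge a$ and $p,q\in Q$, define
$$\operatorname{val}_a(p,q,t)$$
as the largest score obtained by updating $\iota_a$ along a path from $(a,p)$ to $(t,q)$. If there is no such path, the value is $\bot$.

At time $t$ all lower digits are at most $t$. So Lemma 3.7(1) gives
$$\operatorname{val}_a(p,q',t+1)=\max\{\,x^t(\operatorname{val}_a(p,q,t)) : (q,w_t,x,q')\in\Delta\,\}.$$
Whenever this value is not $\bot$, we *select* the first transition that attains the maximum, in some fixed order on $\Delta$. If $\operatorname{val}_a(p,q,t)\ne\bot$, following selected transitions backwards yields a path from $(a,p)$ to $(t,q)$. We call it the *selected path*. All values along it differ from $\bot$.

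Player 1 cannot announce the selected paths for all starting times $a$, because there are only finitely many names. He keeps a bounded set of starting times, called *anchors*.

**Definition 3.8.** The *signature* of $a$ at time $t$ is the function $Q^2\to\{\bot,0,1\}$ that maps $(p,q)$ to the top digit of $\operatorname{val}_a(p,q,t)$, or to $\bot$ if that value is $\bot$. The sets of anchors are $A_0=\{0\}$ and
$$A_{t+1}=\{a\in A_t:\text{no }b\in A_t\text{ with }b<a\text{ has the same signature as }a\text{ at time }t\}\cup\{t+1\}.$$

There are $N$ signatures, so $|A_t|\le N+1$. Let $\operatorname{rk}_t(a)$ be the position of $a$ in the increasing enumeration of $A_t$. The *canonical announcement* $Z_t$ consists of the triples
$$\big((\operatorname{rk}_t(a),p),\ \delta,\ (\operatorname{rk}_{t+1}(a),p)\big),$$
where $a\in A_t\cap A_{t+1}$, $p\in Q$, and $\delta$ is a transition selected for $a$ and $p$ at step $t$.

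The set $Z_t$ is computable from $w_0\cdots w_t$. For the rest of this subsection, certified paths are taken with respect to these announcements. An anchor that has been removed never returns. Hence, for $a\in A_t$, every selected path from time $a$ to time $t$ is certified.

**Lemma 3.9.** *The canonical announcements satisfy (W1) for every word.*

*Proof.* At a given time, a name determines an anchor $a$ and a state $p$. Both stay the same along a certified path, and all transitions of the path are selected for them. If $q_t$ is the state of the path at time $t$, the scores $\operatorname{val}_a(p,q_t,t)$ therefore differ from $\bot$ and evolve by the actions of the path. Now apply Lemma 3.7(2). ∎

For (W2) we must show that removing anchors loses little. The next lemma says that an older anchor can take over from a removed one.

**Lemma 3.10.** *Let $\rho$ be an $m$-bounded run on $w$, and let $a\ge m$.*

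1. *If $a\in A_t$, there is a certified path from $(a,\rho_a)$ to $(t,\rho_t)$.*
2. *Suppose that $a,b\in A_u$ have the same signature at time $u$, and that $b\in A_t$ for some $t\ge u$. Then some path from $(a,\rho_a)$ to $(t,\rho_t)$ is a concatenation of two certified paths.*

*Proof.* Put $p=\rho_a$. The lower digits of $\iota_a$ are at least $m$. By Lemma 3.7(3), the score $\operatorname{val}_a(p,\rho_{t'},t')$ has top digit $1$ for every $t'\ge a$. This proves (1), using the selected path.

For (2), the signatures agree, so $\operatorname{val}_b(p,\rho_u,u)$ also has top digit $1$. Take a path that attains this score and continue it along $\rho$. Since $u\ge a\ge m$, Lemma 3.7(3) gives $\operatorname{val}_b(p,\rho_t,t)\ne\bot$. Hence there is a selected path $\pi$ from $(b,p)$ to $(t,\rho_t)$, and it is certified because $b\in A_t$.

Let $q$ be the state of $\pi$ at time $u$. Then $\operatorname{val}_b(p,q,u)\neq\bot$. Using the equality of signatures again, $\operatorname{val}_a(p,q,u)\ne\bot$. As $a\in A_u$, there is a certified path from $(a,p)$ to $(u,q)$. Append the part of $\pi$ after time $u$. ∎

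This argument cannot simply be repeated when $b$ is removed in turn, since the top digit may have dropped by then. The main point of the proof is that few fresh starts are needed.

**Lemma 3.11.** *Let $\rho$ be an $m$-bounded run on $w$, and let $m\le s\le t$. Then some path from $(s,\rho_s)$ to $(t,\rho_t)$ is a concatenation of at most $K$ pieces.*

*Proof.* Fix $s$. For $t\ge s$, let $h(t)$ be the least number of pieces in such a path. Then $h(s)=0$. Since single transitions are pieces, $h(t+1)\le h(t)+1$.

Call an anchor *old* if it is smaller than $s$. There are at most $N$ old anchors in $A_s$, and afterwards the set of old anchors can only shrink. Divide the times from $s$ on into maximal intervals on which this set is constant, and call them *epochs*. There are at most $N+1$ epochs. We show by induction that $h\le 3i-1$ on the $i$-th epoch.

Let this epoch begin at time $e$. Let $a$ be the least element of $A_e$ that is not old, which exists because $e\in A_e$. We first check that
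$$h(a)\le 3i-3 .$$
If $i=1$, then $a=s$. If $i>1$, then either $a$ lies in an earlier epoch, or $a=e$ and $e-1$ lies in the previous epoch. In both cases the induction hypothesis gives $h(a)\le 3(i-1)-1+1$.

Now let $t$ be any time of the $i$-th epoch. If $a\in A_t$, then $h(t)\le h(a)+1$ by Lemma 3.10(1).

Otherwise $a\in A_u\setminus A_{u+1}$ for some $u$ with $e\le u<t$. So some $b\in A_u$ with $b<a$ has the same signature as $a$ at time $u$. Since $b<a\le e$, the anchor $b$ already belongs to $A_e$. By the choice of $a$, it is old. No old anchor is lost within an epoch, so $b\in A_t$. Lemma 3.10(2) now gives $h(t)\le h(a)+2\le 3i-1$.

Finally, $3(N+1)-1=K$. ∎

**Proposition 3.12.** *If Player 1 wins $\mathcal G^+$, then he wins $(\mathcal G,L(\mathcal A))$ with a computable strategy.*

*Proof.* Player 1 follows a finite-memory winning strategy for $\mathcal G^+$ and supplies it with the canonical announcements. Let $w$ be the word of a resulting play. The corresponding play of $\mathcal G^+$ satisfies (W1) by Lemma 3.9, so it violates (W2).

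Suppose that $w$ has an $m$-bounded accepting run $\rho$. Choose steps $m\le u_0<u_1<\cdots$ at which $\rho$ performs $\mathsf r_k$. By Lemma 3.11, the part of $\rho$ from time $u_i+1$ to time $u_{i+1}$ can be replaced by a path with the same endpoints that consists of at most $K$ pieces. Doing so for every $i$ gives a run that witnesses (W2), a contradiction. Hence $w\notin L(\mathcal A)$. ∎

Lemma 3.4 and Propositions 3.5 and 3.12 together prove Theorem 3.2. ∎

## 4. Exact Values for Discounted LTL

We now turn to the logic of [1]. Let $\Sigma$ be the powerset of a finite set of propositions. A *discounting function* is a strictly decreasing function $\eta:\mathbb N\to(0,1]$ with limit $0$. We assume that it is computable and has rational values, as is the case for $\eta(i)=\lambda^i$ with a rational $\lambda\in(0,1)$. A formula may use several such functions.

**Definition 4.1.** The formulae of *discounted LTL* are given by
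$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf U_\eta\,\varphi .$$
A formula has a value $[\![\varphi]\!](w)\in[0,1]$ on each word. A proposition has value $1$ or $0$ according to the first letter. Negation is $x\mapsto1-x$, disjunction is the maximum, and $\mathsf X$ passes to the next suffix. Writing $w^i$ for the suffix of $w$ starting at $i$, we put $[\![\varphi\,\mathsf U_\eta\,\psi]\!](w)=\sup_i T_i$, where
$$T_i=\min\Big(\{\eta(i)[\![\psi]\!](w^i)\}\cup\{\eta(j)[\![\varphi]\!](w^j):j<i\}\Big).$$
The operator $\mathsf U$ is defined in the same way with all factors equal to $1$.

With the usual abbreviations, $\mathsf{GF}p\wedge\mathsf F\neg\mathsf F_\eta p$ has value $1$ exactly when $p$ occurs infinitely often with unbounded gaps. So a threshold may be attained although no ultimately periodic word attains it.

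On an arena $\mathcal G$, let Player 0 maximise $[\![\varphi]\!]$ and let Player 1 minimise it. We write $\operatorname{val}(\mathcal G,\varphi)$ for the supremum of the numbers that Player 0 can guarantee.

**Theorem 4.2.** *Let an arena $\mathcal G$ and a formula $\varphi$ be given.*

1. *For rational $v$, it is decidable whether Player 0 can guarantee $[\![\varphi]\!]>v$ on every play. If she can, finite memory suffices. It is also decidable whether she can guarantee $[\![\varphi]\!]\ge v$.*
2. *The number $\operatorname{val}(\mathcal G,\varphi)$ is rational and computable, and it is decidable whether Player 0 has an optimal strategy.*

Satisfiability and model checking are the cases in which one of the players has a single move.

For the proof we use Prompt-LTL [13]. This is LTL in negation normal form, with the release operator $\mathsf R$ and an additional operator $\mathsf F_{\mathrm p}$. We write $w\models_n\theta$ if $\theta$ holds when $\mathsf F_{\mathrm p}$ is read as "within at most $n$ steps". This relation is monotone in $n$. The following lemma rests on the alternating-colour technique of [13].

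**Lemma 4.3.** *Let $\theta$ be a Prompt-LTL formula.*

1. *The language $\{w:w\models_n\theta\text{ for some }n\}$ is effectively ωB-regular.*
2. *For either player in an arena, it is decidable whether there is a single $n$ for which this player can guarantee $w\models_n\theta$.*

*Proof.* Add a proposition $z$, called a *tick*. Obtain an LTL formula $\theta^\sharp$ by recursively replacing $\mathsf F_{\mathrm p}\xi$ with
$$\neg z\ \mathsf U\ \big(\xi\vee(z\wedge\mathsf X(\neg z\ \mathsf U\ \xi))\big).$$
This says that $\xi$ holds no later than the second tick. If $w\models_n\theta$, then $\theta^\sharp$ holds with a tick at every $(n+1)$-st position. Conversely, if $\theta^\sharp$ holds and every $g$ consecutive positions contain a tick, then $w\models_{2g}\theta$.

For (1), guess the ticks and simulate a Büchi automaton for $\theta^\sharp$, using two counters. Perform $\mathsf i_1$ at positions without a tick. At a tick, perform $\mathsf r_2$ if an accepting state has been seen since the last $\mathsf r_2$, and perform $\mathsf r_1$ otherwise.

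For (2), let the player also announce the ticks, with the ω-regular goal $\theta^\sharp\wedge\mathsf{GF}z$. If a suitable $n$ exists, periodic ticks win this game. Conversely, a finite-memory winning strategy has uniformly bounded gaps between ticks. Otherwise the opponent could repeat a cycle without ticks forever. ∎

The next lemma refines the threshold translation of [1] by keeping track of the distance from the threshold.

**Lemma 4.4.** *For every formula $\varphi$ and rational $v$ one can construct a Prompt-LTL formula $\varphi^{>v}$ with the following properties.*

- **(a)** *For every $\varepsilon>0$ there is an $n$ such that, for all $w$, $[\![\varphi]\!](w)\ge v+\varepsilon$ implies $w\models_n\varphi^{>v}$.*
- **(b)** *For every $n$ there is an $\varepsilon>0$ such that, for all $w$, $w\models_n\varphi^{>v}$ implies $[\![\varphi]\!](w)\ge v+\varepsilon$.*

*One can also construct a formula $\varphi^{<v}$ satisfying the same statements with "$\le v-\varepsilon$" in place of "$\ge v+\varepsilon$".*

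*Proof.* Let $\varphi^{>v}$ be true for $v<0$ and false for $v\ge1$. Let $\varphi^{<v}$ be false for $v\le0$ and true for $v>1$. For the remaining thresholds we use induction on $\varphi$.

| Formula | Translation for $>v$ | Translation for $<v$ |
|---|---|---|
| $p$ | $p$ | $\neg p$ |
| $\neg\varphi$ | $\varphi^{<1-v}$ | $\varphi^{>1-v}$ |
| $\varphi\vee\psi$ | $\varphi^{>v}\vee\psi^{>v}$ | $\varphi^{<v}\wedge\psi^{<v}$ |
| $\mathsf X\varphi$ | $\mathsf X\varphi^{>v}$ | $\mathsf X\varphi^{<v}$ |
| $\varphi\,\mathsf U\,\psi$ | $\varphi^{>v}\,\mathsf U\,\psi^{>v}$ | $\varphi^{<v}\,\mathsf R\,\psi^{<v}$ |

Each clause uses finitely many earlier translations, so we can take the largest $n$ and the smallest $\varepsilon$ that they provide. The first four rows are then immediate. For the last row, $\sup_iT_i\ge v+\varepsilon$ implies $T_i\ge v+\varepsilon/2$ for some $i$, and $\sup_iT_i\le v-\varepsilon$ is equivalent to $T_i\le v-\varepsilon$ for all $i$. Both properties follow.

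For $\chi=\varphi\,\mathsf U_\eta\,\psi$ and $v>0$, put
$$\chi^{>v}=\bigvee_{i:\,\eta(i)>v}\Big(\mathsf X^i\psi^{>v/\eta(i)}\wedge\bigwedge_{j<i}\mathsf X^j\varphi^{>v/\eta(j)}\Big),$$
$$\chi^{<v}=\bigwedge_{i:\,\eta(i)\ge v}\Big(\mathsf X^i\psi^{<v/\eta(i)}\vee\bigvee_{j<i}\mathsf X^j\varphi^{<v/\eta(j)}\Big).$$
Both index sets are finite, and $T_i\le\eta(i)$ for all $i$. The terms omitted from $\chi^{>v}$ are therefore at most $v$. The terms omitted from $\chi^{<v}$ are at most $\eta(i_0)<v$, where $i_0$ is the first omitted index. In the remaining terms, the distance from the threshold is scaled by a factor between $v$ and $1$. This gives (a) and (b).

Finally, put
$$\chi^{>0}=(\varphi^{>0}\,\mathsf U\,\psi^{>0})\wedge\mathsf F_{\mathrm p}\psi^{>0}.$$
If $[\![\chi]\!](w)\ge\varepsilon$, then $T_i\ge\varepsilon/2$ for some $i$. Hence $\eta(i)\ge\varepsilon/2$, which bounds $i$ in terms of $\varepsilon$. All values of $\varphi$ and $\psi$ occurring in $T_i$ are also at least $\varepsilon/2$. This gives (a).

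If $w\models_n\chi^{>0}$, the first position $i$ satisfying $\psi^{>0}$ is at most $n$, and $\varphi^{>0}$ holds at all earlier positions. So $T_i\ge\eta(n)\varepsilon'$, where $\varepsilon'$ comes from (b) for the subformulae. This gives (b). ∎

*Proof of Theorem 4.2.* By Lemmas 4.4 and 4.3(1), the languages $\{w:[\![\varphi]\!](w)>v\}$ and $\{w:[\![\varphi]\!](w)<v\}$ are effectively ωB-regular. Part (1) follows from Theorem 3.2, applied to the first language and, with the players exchanged, to the second.

For (2), we first show that all values of $\varphi$ lie in a closed set $D_\varphi$ of rationals. Put $D_p=\{0,1\}$, $D_{\neg\varphi}=1-D_\varphi$ and $D_{\mathsf X\varphi}=D_\varphi$. For $\vee$ and $\mathsf U$ take $D_\varphi\cup D_\psi$, and for $\mathsf U_\eta$ take
$$\{0\}\cup\bigcup_i\eta(i)\,(D_\varphi\cup D_\psi).$$
The last set is closed because $\eta(i)\to0$. The number $\operatorname{val}(\mathcal G,\varphi)$ is a supremum of infima of elements of $D_\varphi$, so it belongs to $D_\varphi$ and is rational.

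Next, $\operatorname{val}(\mathcal G,\varphi)>v$ holds if and only if Player 0 can guarantee at least $v+\varepsilon$ for some $\varepsilon>0$. Likewise, $\operatorname{val}(\mathcal G,\varphi)<v$ holds if and only if Player 1 can guarantee at most $v-\varepsilon$ for some $\varepsilon>0$. For the non-trivial direction, choose a rational $v'$ strictly between the value and $v$. Player 0 cannot guarantee $[\![\varphi]\!]>v'$, so by the determinacy in Theorem 3.2, Player 1 can guarantee $[\![\varphi]\!]\le v'$.

By Lemmas 4.4 and 4.3(2), both comparisons are decidable. We find the value by enumerating the rationals until both comparisons fail. Part (1) then decides whether Player 0 can guarantee this value. ∎

## 5. Conclusions and Future Work

We have extended the Büchi–Landweber theorem to ωB- and ωS-regular winning conditions. The nondeterminism of the automaton is never resolved during the play. It suffices to announce boundedly many paths from which a bounded run can be assembled afterwards, and an ordinal countdown chooses these paths without knowing the bound. For discounted LTL, this yields exact solutions of the threshold, value and synthesis problems.

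We do not know whether the doubly exponential bound in Theorem 3.2 is optimal. It arises from the exponential number of anchors, which a tree-shaped arrangement as in Safra's construction might reduce. Our proof also uses the finiteness of the arena in Proposition 3.5, so pushdown arenas would need a further argument. The same holds for conditions that combine bounded and divergent counters in one automaton.
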